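\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}

\begin{document}

\title{Fair rules with fair equilibria for indivisible goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three or more agents with monotone valuations divide indivisible goods without money. We construct a polynomial-time rule whose outcome is envy-free up to one good (EF1) for \emph{every} profile of reports, so a truthful agent is treated fairly whatever the others do. If valuations are strictly monotone, the pure Nash equilibrium outcomes of the rule are \emph{exactly} the EF1 allocations for the true valuations. Strictness is not needed for the existence and fairness of equilibria if valuations are additive, or if the rule may set aside a bundle that nobody envies. In these two cases each best response is already EF1 for the agent who plays it.
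\end{abstract}

\section{Introduction}\label{Sec:Intro}

We consider a group of agents who must divide a set of indivisible goods and cannot use money. An allocation is envy-free up to one good (EF1) if the envy of any agent for another disappears when some good is removed from the envied bundle \citep{Budish}. Such an allocation exists for all monotone valuations and is easy to compute \citep{Lipton}. We call an algorithm that always returns one an \emph{EF1 rule}. Our question is whether an EF1 rule can keep its promise when its input comes from strategic agents. We would like its pure Nash equilibria to always exist, and to be EF1 for the true valuations.

No EF1 rule makes truth-telling a dominant strategy, even for two additive agents \citep{ABCM}. \citet{ABFLLR} proposed to examine equilibria instead. For some years the additive case was thought to be settled by Round-Robin, but that claim was recently withdrawn for three or more agents \citep{Revisit}. Beyond additive valuations the picture is worse. Round-Robin is not an EF1 rule there. With submodular valuations it may have no equilibrium, and the known guarantees are approximate \citep{Beyond}. Envy-cycle elimination is an EF1 rule on the whole monotone domain. However, several of its natural variants may have no equilibrium, and with four or more agents all the variants that have been studied have equilibria that fail every approximation of EF1 \citep{ECE}. To our knowledge, no EF1 rule for three or more agents has been shown to have only EF1 equilibria.

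It matters that we ask for an EF1 rule and not for an arbitrary game form. An EF1 rule guarantees fairness to an agent who simply tells the truth, even if the others are strategic, mistaken, or hostile. If one gives up this guarantee, the problem yields to classical implementation theory.\footnote{The EF1 correspondence is Maskin monotonic, and no veto power holds vacuously when there are at least three agents with strictly monotone valuations. Thus the theorem of \citet{Maskin} applies. Its mechanism lets an agent take all the goods out of equilibrium. See also the divide-and-permute game of \citet{Thomson} for divisible goods.} The standard construction lets an envious agent take the envied bundle, less one good. An EF1 rule cannot offer this deviation. Suppose that agent~1 holds four goods, and reports that she values them equally and values nothing else. However much agent~2 wants these goods, no EF1 rule can give her three of them. The reports of the others limit what an envious agent can obtain, and she may find that accepting an unfair allocation is her best response.

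We show that the two requirements are nevertheless compatible. We construct a polynomial-time EF1 rule on the monotone domain whose equilibrium outcomes, for each profile of strictly monotone valuations, are exactly the EF1 allocations (Theorem~\ref{Th:main}). No submodularity or subadditivity is assumed. When goods may have zero marginal value, agents can be indifferent among all their reports, and one needs the stronger property that each individual best response be fair. We obtain it for all monotone valuations if the rule may leave unallocated a bundle that nobody envies (Theorem~\ref{Th:remainder}). For additive valuations we obtain it with all goods allocated (Theorem~\ref{Th:additive}).

The argument has two steps. First, we determine how far an agent can go when everybody else must remain EF1. The best bundle she can hold belongs to a partition from which she could have chosen any bundle, so she envies nobody (Theorem~\ref{Th:MMT}).\footnote{This is a counterpart, without money, of the maximal manipulation theorem for envy-free rent division \citep{AES,FW}. With money, an agent's best envy-free allocations are those at which every agent has a chain of indifferences leading to her \citep{VelezSurvey}. Our proof takes resources away from the agents who have no such chain. This device is used, with money as the resource, in the proof of the strong manipulation theorem of \citet{VelezExpressive}.} Second, we design a rule that lets each agent reach this limit unless all the others have signed a common agreement, and whose outcomes can always be improved upon by somebody when they are unfair.

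Sec.~\ref{Sec:Model} contains the model and Sec.~\ref{Sec:Rule} defines our rules. Sec.~\ref{Sec:Incentives} states the results and explains how they fit together. Sec.~\ref{Sec:Discussion} extends them to mixed and correlated play and records what remains open. The remaining proofs are in the Appendix.

\section{Model}\label{Sec:Model}

There is a set of agents $N\equiv\{1,\dots,n\}$, with $n\geq3$, and a set $M$ of $m\geq1$ goods. A \emph{bundle} is a subset of $M$. We write $S+g$ and $S-g$ for the addition and removal of a good. A \emph{valuation} is a function $u:2^M\to\mathbb{R}_+$ such that $u(\emptyset)=0$ and $u(S)\leq u(T)$ whenever $S\subseteq T$. Let $\Vcal$ be the domain of all valuations and $\Acal$ the domain of additive ones. Let $\Vcal^+$ be the domain of \emph{strictly monotone} valuations, i.e., those for which $u(S)<u(T)$ whenever $S\subsetneq T$. Define
\[u^-(S)\equiv\min_{g\in S}u(S-g)\quad\text{for }S\neq\emptyset,\qquad u^-(\emptyset)\equiv0.\]

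An \emph{allocation} is a partition $X\equiv(X_i)_{i\in N}$ of $M$ into possibly empty bundles. It is \emph{EF1 for agent $i$} with valuation $v_i$ if $v_i(X_i)\geq v_i^-(X_j)$ for each $j\in N$. It is $\alpha$-EF1 for her if $v_i(X_i)\geq\alpha v_i^-(X_j)$ for each $j\in N$. The set of allocations that are EF1 for every agent at profile $v$ is $F(v)$. The \emph{envy graph} of $X$ at $v$ has an arc from $i$ to $j$ if $v_i(X_i)<v_i(X_j)$.

Let $\Dcal\in\{\Acal,\Vcal\}$. A \emph{rule} on $\Dcal^N$ is a function $f$ that associates an allocation with each profile of reports $w\in\Dcal^N$. It is an \emph{EF1 rule} if $f(w)\in F(w)$ for each $w\in\Dcal^N$. Given true valuations $v$, which need not belong to $\Dcal^N$, report $w_i$ is a \emph{best response} to $w_{-i}$ if it maximizes $v_i(f_i(\cdot,w_{-i}))$ on $\Dcal$. An \emph{equilibrium} is a profile of mutual best responses.

We use two well-known EF1 rules as subroutines. On $\Acal^N$, \emph{Round-Robin} lets agents $1,\dots,n$ take turns, in rounds, picking a remaining good of highest reported value. No agent envies one who picks after her, so the envy graph of its outcome is acyclic. On $\Vcal^N$, \emph{envy-cycle elimination} computes, with polynomially many value queries and operations, an EF1 allocation whose envy graph is acyclic \citep{Lipton}.

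\section{Protecting truthful agents}\label{Sec:Rule}

\subsection{Agreements and claims}

The following result is the benchmark for the equilibria of EF1 rules.

\begin{theorem}[\citealp{Beyond,Revisit}]\label{Th:RR}
With additive valuations, each equilibrium outcome of Round-Robin is $1/2$-EF1 for every agent. For each $\alpha>2/3$, there is an instance with an equilibrium outcome that is not $\alpha$-EF1 for some agent.
\end{theorem}

To describe our rules it helps to separate bundles from their owners. A \emph{list} is a finite sequence $P$ of pairwise disjoint bundles. The bundles may be empty, are distinguished by their positions, and need not exhaust $M$. Fix reports $w$. The \emph{threshold} of agent $k$ in $P$ is $\theta_k(P)\equiv\max_l w_k^-(P_l)$. She \emph{accepts} $P_l$ if $w_k(P_l)\geq\theta_k(P)$. Thus an allocation is EF1 for her report if and only if she accepts her own bundle. An \emph{assignment} of $K\subseteq N$ in $P$ gives the agents in $K$ distinct bundles that they accept. The bundles that it does not use are \emph{free}.

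\begin{definition}
A list of $|K|+1$ bundles is \textbf{open for $K$} if each of its bundles is left free by some assignment of $K$. A bundle is \textbf{feasible for agent $i$} if it is left free by an assignment of $N\setminus\{i\}$ in some list of $n$ bundles.\footnote{A partition that is open for $N\setminus\{i\}$ is an EF1 division with secretive agent $i$. \citet{Secretive} proved that one always exists.}
\end{definition}

Feasibility for $i$ depends only on $w_{-i}$. Under any EF1 rule, agent $i$ receives a feasible bundle whatever she reports.

Our rules give a special meaning to certain reports that impose no constraint. Fix a good $g_0$. For a positive integer $\kappa$, let $e_\kappa$ be the additive valuation that values $g_0$ at $\kappa$ and all other goods at zero. Since $e_\kappa^-$ is identically zero, an agent who reports $e_\kappa$ accepts every bundle in every list. We may therefore use $\kappa$ to carry a message. There are two kinds of messages.

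An \emph{agreement} consists of an allocation $A$ and, for each $i\neq j$ with $A_j\neq\emptyset$, a good $g_{ij}\in A_j$. It gives agent $i$ the \emph{options} $B_{ii}\equiv A_i$ and $B_{ij}\equiv A_j-g_{ij}$ for $j\neq i$, where $B_{ij}\equiv\emptyset$ if $A_j=\emptyset$. For $j\neq i$, let $A^{ij}$ be the allocation in which $i$ receives $B_{ij}$, agent $j$ receives $A_i\cup(A_j\setminus B_{ij})$, and the others keep their bundles. Let $A^{ii}\equiv A$. In $A^{ij}$, each bundle of an agent other than $i$ is an option of $i$ plus at most one good. Hence, for each valuation $u$,
\begin{equation}\label{Eq:options}
u^-(A^{ij}_l)\leq\max_{h\in N}u(B_{ih})\qquad\text{for each }l\neq i.
\end{equation}

A \emph{claim} consists of a partition $P$ of $M$ into $n$ bundles, one of these bundles, and a number in $\{0,\dots,n-1\}$.

Encode agreements and claims by distinct positive integers. A report $e_\kappa$ is a \emph{code} if $\kappa$ encodes one of them, and we then say that the agent \emph{signs} the agreement or \emph{makes} the claim. Agent $i$ is \emph{bound} by an agreement if all the other agents sign it. Otherwise she is \emph{unbound}.

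\begin{definition}\label{Def:rule}
For $\Dcal\in\{\Acal,\Vcal\}$, rule $f^\Dcal$ selects an allocation for $w\in\Dcal^N$ as follows.

\textbf{Case 1}: Some agent $i$ is bound by an agreement with allocation $A$. If $w_i$ is a code, select $A$. Otherwise select $A^{ij}$, where $j$ is the first index that maximizes $w_i(B_{ij})$.

\textbf{Case 2}: Nobody is bound, and agents $c_0<\dots<c_{q-1}$ make claims, where $q\geq1$. Let $z$ be the sum of their numbers modulo $q$, and let $c\equiv c_z$. If the partition claimed by $c$ is open for $N\setminus\{c\}$, give $c$ the bundle she claims and complete the allocation with an assignment of $N\setminus\{c\}$. If it is not open, go to Case 3.

\textbf{Case 3}: In all other situations, apply Round-Robin to $w$ if $\Dcal=\Acal$, and envy-cycle elimination if $\Dcal=\Vcal$.\footnote{Agreements that a lone dissenter may alter within fixed limits go back to \citet{Maskin}, and the selection of a winner by a modular sum to \citet{Saijo}. What is particular to our rules is that the winner may only choose from an open partition, and that no report is ever overridden.}
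\end{definition}

Case 1 is unambiguous. If two agents are bound, a third agent signs both of their agreements, so everybody signs the same one.

These are EF1 rules. Every allocation is EF1 for an agent who reports a code. This and (\ref{Eq:options}) cover Case 1. The definition of an assignment covers Case 2, and Case 3 applies an EF1 rule.

\subsection{Practical considerations}

Rule $f^\Acal$ takes one vector of bids from each agent, as Round-Robin does. A truthful agent need not know that codes exist. If her valuation happens to be one, she is still EF1.

Both rules run in polynomial time. Agreements and claims can be encoded with polynomially many bits. Three value queries recognize a code, because a monotone $w_i$ equals $e_\kappa$ exactly when $w_i(M-g_0)=0$ and $w_i(\{g_0\})=w_i(M)=\kappa$. Openness is checked with $n$ bipartite matching computations.

We do not suggest that people will find codes natural. The purpose of the rules is to establish that fairness for reports and fairness in equilibrium can be had together.

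\section{The incentives of agreements and claims}\label{Sec:Incentives}

Our main result is the following.

\begin{theorem}\label{Th:main}
Let $\Dcal\in\{\Acal,\Vcal\}$. For each $v\in(\Vcal^+)^N$, the set of equilibrium outcomes of the EF1 rule $f^\Dcal$ is $F(v)$. In particular, an equilibrium exists.
\end{theorem}

Strict monotonicity enters because the agent who upsets an unfair allocation need not be the envious one. It may be somebody else, who finds that she can obtain one more good. Without strictness we cannot count on her, since agents who value nothing are best responding at every profile. We then need the envious agent herself to have a profitable deviation. For additive valuations she does.

\begin{theorem}\label{Th:additive}
Let $v_i\in\Acal$ and $w\in\Acal^N$. If $w_i$ is truthful or is a best response under $f^\Acal$, then $f^\Acal(w)$ is EF1 for agent $i$ with valuation $v_i$. For each $v\in\Acal^N$, the set of equilibrium outcomes of $f^\Acal$ is $F(v)$.
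\end{theorem}

The same individual guarantee holds for all monotone valuations if some goods may be withheld. Call $n$ disjoint bundles $X$ a \emph{partial allocation}, with \emph{remainder} $X_0\equiv M\setminus\bigcup_{i\in N}X_i$. Say that $X$ is \emph{fair} for agent $i$ with valuation $v_i$ if $v_i(X_i)\geq v_i^-(X_j)$ for each $j\in N$, and $v_i(X_i)\geq v_i(X_0)$.\footnote{Leaving an unenvied remainder is a familiar relaxation in the study of envy-freeness up to any good \citep{Charity}.}

\begin{theorem}\label{Th:remainder}
There is a polynomial-time rule $f^\circ$ from $\Vcal^N$ to partial allocations with the following properties. For each $v_i\in\Vcal$ and $w\in\Vcal^N$, if $w_i$ is truthful or is a best response, then $f^\circ(w)$ is fair for agent $i$ with valuation $v_i$. For each $v\in\Vcal^N$, each allocation in $F(v)$ is an equilibrium outcome of $f^\circ$.
\end{theorem}

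All three theorems depend on Case 2, which must serve two purposes. It has to give an agent the best bundle that the reports of the others allow. It also must not create new unfair equilibria, as it could if the winner were free to arrange the other bundles at will. We restrict her to open partitions, from which anybody else can in turn claim any bundle. The next result says that this restriction costs her nothing.

\begin{theorem}[Maximal Manipulation]\label{Th:MMT}
Let $i\in N$, let $w_{-i}$ be monotone reports, and let $S$ be feasible for $i$. Then there is a partition of $M$ that is open for $N\setminus\{i\}$ and has a bundle containing $S$. Consequently, for each $v_i\in\Vcal$, there is an allocation that is EF1 for $w_{-i}$, in which agent $i$ holds a most valuable feasible bundle and envies nobody.
\end{theorem}

The proof first removes goods from those groups of agents who accept only each other's bundles, until the list is open. It never touches $S$. It then returns the goods one at a time, each to a bundle chosen so that the list stays open.

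Define agent $i$'s \emph{limit} $\beta_i(w_{-i})$ as the largest $v_i$-value of one of her options if she is bound, and of a feasible bundle if she is unbound.

\begin{lemma}\label{Lm:limit}
Under $f^\Dcal$, report $w_i$ is a best response if and only if it gives agent $i$ the value $\beta_i(w_{-i})$.
\end{lemma}

It remains to see that an unfair outcome leaves somebody below her limit. The delicate situation is Case 3, whose outcome need not be open. With strictly monotone valuations we use a dichotomy. Either the envied bundle can be freed by a chain of moves, or some group can give up a good that is then harmless in the hands of an outsider. With additive valuations we use the rounds of Round-Robin to find two bundles that the envious agent prefers to her own, and show that one of them is feasible.

\begin{lemma}\label{Lm:fair}
Let $w\in\Dcal^N$ and $X\equiv f^\Dcal(w)$.
\begin{enumerate}
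\item If $v\in(\Vcal^+)^N$ and $v_k(X_k)=\beta_k(w_{-k})$ for each $k\in N$, then $X\in F(v)$.
\item If $\Dcal=\Acal$, $v_k\in\Acal$, and $v_k(X_k)=\beta_k(w_{-k})$, then $X$ is EF1 for agent $k$.
\end{enumerate}
\end{lemma}

If agents were always unbound, equilibria could fail to exist. With a single good, for instance, everybody's limit would be that good. Agreements restore existence.

\begin{lemma}\label{Lm:converse}
For each $v\in\Vcal^N$, each $A\in F(v)$ is an equilibrium outcome of $f^\Dcal$.
\end{lemma}

Theorem~\ref{Th:main} follows from Lemma~\ref{Lm:limit}, the first part of Lemma~\ref{Lm:fair}, and Lemma~\ref{Lm:converse}. Theorem~\ref{Th:additive} follows in the same way from the second part of Lemma~\ref{Lm:fair}, together with the fact that $f^\Acal$ is an EF1 rule.

\section{Discussion and concluding remarks}\label{Sec:Discussion}

So far agents do not randomize, and the modular sum in Case 2 invites them to do so. If one gives up polynomial time, the guarantee extends to all \emph{coarse correlated equilibria}. These are the distributions over report profiles at which no agent gains in expectation by committing to a fixed report. They include all mixed and correlated equilibria.

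Restrict reports to rational values, so that there are countably many. Let a claim now consist of a monotone ranking of the bundles and an arbitrary natural number. In Case 1, a bound agent who makes a claim receives her best option according to her ranking, in the allocation $A^{ij}$. In Case 2, the claimant with the largest number wins, with ties broken by index. She receives her best feasible bundle in an open partition, as provided by Theorem~\ref{Th:MMT}. This is again an EF1 rule, and the proofs of Lemmas~\ref{Lm:fair} and~\ref{Lm:converse} apply to it unchanged.

\begin{proposition}
Let $v\in(\Vcal^+)^N$, or let $\Dcal=\Acal$ and $v\in\Acal^N$. In each coarse correlated equilibrium of the modified rule, the outcome belongs to $F(v)$ with probability one.
\end{proposition}

\begin{proof}
No report gives agent $k$ more than $\beta_k(w_{-k})$. The claim with her true ranking and number $z$ gives her exactly $\beta_k(w_{-k})$ whenever $z$ exceeds the numbers of all other claimants. The probability of this event tends to one as $z$ grows, and values are bounded. Thus her expected value in equilibrium is at least the expectation of $\beta_k(w_{-k})$, and she attains her limit with probability one. Lemma~\ref{Lm:fair} concludes.
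\end{proof}

One case of our question is not settled here. If valuations are neither additive nor strictly monotone and all goods must be allocated, Lemma~\ref{Lm:converse} still gives EF1 equilibria, but we do not know whether some EF1 rule has no others. Moreover, in the equilibria of Lemma~\ref{Lm:converse} agents rely on the agreement rather than on the protection of a truthful report. It would be interesting to know whether equilibria can be sustained by reports that retain this protection, and whether our guarantees can be met by a rule that asks only for rankings of the goods.

\section*{Appendix}

Each valuation $u$ satisfies $u^-(S)\leq u(S)$ and $u^-(S+g)\leq u(S)$. Moreover, $u^-$ is monotone. Indeed, let $S\subseteq T\neq\emptyset$ and let $g$ attain the minimum for $T$. If $g\in S$, then $u^-(S)\leq u(S-g)\leq u(T-g)$. If $g\notin S$, then $u^-(S)\leq u(S)\leq u(T-g)$. Thus removing goods from a list never raises a threshold. An agent accepts each of her most valued bundles in a list, and each bundle at which her threshold is attained.

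Given an assignment $\mu$ in $P$, let $\Gamma(P,\mu)$ be the directed graph on the bundles of $P$ with an arc from $\mu(k)$ to each bundle that $k$ accepts. Free bundles have no outgoing arcs. Consider a simple path, possibly of length zero, that ends at a free bundle. To \emph{shift} along it is to move the holder of each of its bundles to the next one. This yields an assignment in which the first bundle of the path is free.

\begin{lemma}\label{Lm:release}
Let $\mu$ be an assignment in $P$. Let $R$ be a nonempty proper subset of the bundles of $P$, none of them free, such that no arc of $\Gamma(P,\mu)$ leaves $R$. One can permute the bundles of $R$ among their holders and remove a good from one of them, so that each such holder $k$ values her new bundle at least at $\theta_k(P)$.
\end{lemma}

\begin{proof}
For each holder $k$ of a bundle in $R$, choose a bundle $t(k)$ with $w_k^-(t(k))=\theta_k(P)$. She accepts it, so $t(k)\in R$. The map $\mu(k)\mapsto t(k)$ from $R$ to itself has a cycle, possibly a loop. Move each agent $k$ on the cycle to $t(k)$. Fix one such $k$. She rejects the bundles outside $R$, so $\theta_k(P)>0$ and $t(k)\neq\emptyset$. Remove from $t(k)$ a good that attains the minimum in $w_k^-(t(k))$. Her value is now $\theta_k(P)$. Every other holder has an intact bundle that she accepts in $P$.
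\end{proof}

\begin{lemma}\label{Lm:trim}
Let $\mu$ be an assignment of $K$ in $P$ with at least one free bundle. One can remove goods from the held bundles and permute these bundles among $K$, leaving the free bundles intact and free, so as to obtain an assignment in whose graph every bundle has a path to a free bundle.
\end{lemma}

\begin{proof}
Let $R$ be the set of bundles with no path to a free bundle. If $R\neq\emptyset$, it satisfies the hypotheses of Lemma~\ref{Lm:release}. Applying that lemma yields an assignment, because no threshold rises. The free bundles are untouched and the list has one good fewer. Repeat until $R=\emptyset$.
\end{proof}

Applied to a list of empty bundles, the next lemma gives the existence theorem of \citet{Secretive}. We prove it because we need to start from an arbitrary open list.

\begin{lemma}\label{Lm:add}
Let $P$ be open for $K$ and let $g$ be a good that is not in $P$. One can find in polynomial time a bundle $Q$ of $P$ such that replacing $Q$ by $Q+g$ gives a list that is open for $K$.
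\end{lemma}

\begin{proof}
Let $\mu$ be an assignment of $K$ that maximizes $\sum_{k\in K}w_k(\mu(k))$, and let $Q$ be its free bundle. An agent who preferred $Q$ to her bundle would accept $Q$, and moving her there would raise the sum. Hence
\begin{equation}\label{Eq:unenvied}
w_k(Q)\leq w_k(\mu(k))\qquad\text{for each }k\in K.
\end{equation}
After $g$ is added to $Q$, the threshold of $k$ is at most $\max\{\theta_k(P),w_k(Q)\}$.

Let $Q_0$ be any bundle of $P$, and let $\nu$ be an assignment that leaves it free. Starting at $Q_0$, pass repeatedly from $\mu(k)$ to $\nu(k)$. This is a walk in $\Gamma(P,\mu)$. It repeats no bundle, because $\nu$ is injective and does not use $Q_0$. So it ends at $Q$. Let $Q_0,\dots,Q_r=Q$ be a \emph{shortest} path from $Q_0$ to $Q$, and shift $\mu$ along it.

Each agent $k$ now holds a bundle worth at least $\theta_k(P)$. We check that it is also worth at least $w_k(Q)$. If she did not move, this is (\ref{Eq:unenvied}). If she moved from $Q_{r-1}$, she holds $Q+g$. If she moved from $Q_s$ with $s\leq r-2$, then she does not accept $Q$ in $P$, since the path is shortest. Thus $w_k(Q)<\theta_k(P)\leq w_k(Q_{s+1})$. We have found an assignment in the new list that leaves the position of $Q_0$ free.
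\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:MMT}]
Take a list of $n$ bundles and an assignment of $N\setminus\{i\}$ that leaves $S$ free. Apply Lemma~\ref{Lm:trim}. Every bundle then has a path to $S$ and can be freed by a shift, so the list is open for $N\setminus\{i\}$. Add the missing goods one at a time by Lemma~\ref{Lm:add}. The result is an open partition with a bundle containing $S$.

For the second statement, let $S$ be a most valuable feasible bundle. All the bundles of the resulting partition are feasible for $i$. Hence the one containing $S$ is a most valuable feasible bundle, and she values no bundle of the partition more.
\end{proof}

The next two lemmas provide the deviations in Case 3.

\begin{lemma}\label{Lm:dichotomy}
Let $X\in F(w)$ have an acyclic envy graph at $w$, and let $j,k\in N$. Then $X_j$ is feasible for $k$, or there are $s\in N$ and a good $g\notin X_s$ such that $X_s+g$ is feasible for $s$.
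\end{lemma}

\begin{proof}
View $X$ as an assignment of $N$. Suppose that its graph has a path from $X_j$ to $X_k$. Remove agent $k$ and shift along a simple such path. This frees $X_j$, which is therefore feasible for $k$.

Otherwise, let $R$ be the set of bundles reachable from $X_j$, and let $L$ be the set of agents whose bundles are not in $R$. Then $k\in L$. Since the envy graph is acyclic, some $s\in L$ is envied at $w$ by nobody in $L$. Apply Lemma~\ref{Lm:release} to $R$, and add the removed good $g$ to $X_s$. The new threshold of each agent $l$ is at most $\max\{\theta_l(X),w_l(X_s)\}$. If $l\notin L$, she did not accept $X_s$, so this maximum is $\theta_l(X)$, and her new bundle is worth at least that much. If $l\in L\setminus\{s\}$, she still holds $X_l$, which is worth at least both terms. Thus $X_s+g$ is feasible for $s$.
\end{proof}

\begin{lemma}\label{Lm:RR}
Let $X$ be the Round-Robin allocation for $w\in\Acal^N$. Let $v_k\in\Acal$ and suppose that $v_k(X_k)<v_k^-(X_j)$. Then some bundle that is feasible for $k$ is worth more than $v_k(X_k)$ to her.
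\end{lemma}

\begin{proof}
Let $x_{l,r}$ be the good picked by agent $l$ in round $r$, and let $q\equiv|X_j|$. Since $|X_k|\geq q-1$,
\[\sum_{t=1}^{q-1}v_k(x_{j,t+1})\geq v_k^-(X_j)>v_k(X_k)\geq\sum_{t=1}^{q-1}v_k(x_{k,t}).\]
So there is $t$ such that $y\equiv x_{j,t+1}$ satisfies $v_k(y)>v_k(x_{k,t})$. Let $S\equiv X_k-x_{k,t}+y$ and $T\equiv X_j-y$. Agent $k$ strictly prefers both to $X_k$. We show that one of them is feasible for her.

Consider the list obtained from $X$ by replacing $X_k$ and $X_j$ with $S$ and $T$. Write $S=\{s_1,s_2,\dots\}$, where $s_t=y$ and $s_r=x_{k,r}$ for $r\neq t$. Each $s_r$ was picked in round $r$ or later. Let $l\notin\{j,k\}$ and $r\geq2$. Round $r-1$ was complete and $s_r$ was available at $l$'s turn in it, so $w_l(s_r)\leq w_l(x_{l,r-1})$. Summing, $w_l^-(S)\leq w_l(S-s_1)\leq w_l(X_l)$. Also $w_l^-(T)\leq w_l^-(X_j)\leq w_l(X_l)$. Thus $l\mapsto X_l$ is an assignment of $N\setminus\{j,k\}$ in this list, with free bundles $S$ and $T$.

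Apply Lemma~\ref{Lm:trim}. Let $Q$ be a bundle of the resulting list that maximizes $w_j$. Shift along a path from $Q$ to a free bundle, and give $Q$ to agent $j$, who accepts it. This is an assignment of $N\setminus\{k\}$ that uses exactly one of $S$ and $T$. The other is intact and free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:limit}]
Suppose that $i$ is bound. Each report gives her an option. Her options are pairwise disjoint. So she obtains any nonempty option by reporting the additive valuation that is $1/2$ on each of its goods and zero elsewhere, which is not a code. Hence the most she can obtain is $\beta_i(w_{-i})$.

Suppose that $i$ is unbound. Since $f^\Dcal$ is an EF1 rule, each report gives her a feasible bundle. Conversely, let $S$ be feasible. She can claim the bundle containing $S$ in the partition of Theorem~\ref{Th:MMT}. Then nobody is bound, because she remains unbound and signs no agreement. There are at most $n$ claimants, so she can choose her number to make herself the agent $c$ of Case 2. She then receives a superset of $S$.
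\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:fair}]
We consider the case of Definition~\ref{Def:rule} that determines $X$.

\textbf{Case 1.} If $k$ is bound, then $X=A^{kj}$ for some $j$. At her limit she values $X_k$ at least as much as each of her options. By (\ref{Eq:options}), $X$ is EF1 for her.

If $k$ is unbound, let $i$ be the bound agent. All agents other than $i$ report codes. Suppose that $v_k(X_k)<v_k^-(X_j)$ for some $j$. Whether $v_k$ is additive or strictly monotone, there is $y\in X_j$ with $v_k(X_k+y)>v_k(X_k)$. Also $v_k(X_j-y)>v_k(X_k)$. Move $y$ from $X_j$ to $X_k$, and let agent $i$ take a bundle of the new list that maximizes $w_i$. At least one of $X_k+y$ and $X_j-y$ remains. Leave it free, and give the other bundles to the agents in $N\setminus\{i,k\}$, who accept everything. Thus a bundle better than $X_k$ is feasible for $k$, and she is below her limit.

\textbf{Case 2.} Everybody is unbound. The bundles of $X$ form a partition that is open for $N\setminus\{c\}$, so each of them is feasible for $c$. Let $k\neq c$ and $j\in N$. Take an assignment of $N\setminus\{c\}$ that leaves $X_j$ free, and hand the bundle of $k$ to $c$, who accepts everything. This shows that $X_j$ is feasible for $k$. Hence an agent at her limit envies nobody.

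\textbf{Case 3.} Everybody is unbound. Under the hypotheses of the first statement, no agent $s$ has a feasible bundle that strictly contains $X_s$. By Lemma~\ref{Lm:dichotomy}, each $X_j$ is feasible for each $k$, so nobody envies anybody. The second statement follows from Lemma~\ref{Lm:RR}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lm:converse}]
For $i\neq j$ with $A_j\neq\emptyset$, let $g_{ij}$ attain the minimum in $v_i^-(A_j)$. Let everybody sign the resulting agreement. The outcome is $A$. Each agent is bound, so a deviation gives her one of her options. Since $A\in F(v)$, she prefers none of them to her bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:remainder}]
We obtain $f^\circ$ from $f^\Vcal$ by two changes.

In Case 1, suppose that the report of the bound agent $i$ is not a code, and let $B\equiv B_{ij}$ be the selected option. If $w_i(B)\leq w_i(M\setminus B)$, nothing changes. Otherwise she receives only an inclusion-minimal set $B'$ such that
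\[B\cap\{g_0\}\subseteq B'\subseteq B\qquad\text{and}\qquad w_i(B')>w_i(M\setminus B').\]
The others receive their bundles in $A^{ij}$, and $B\setminus B'$ is the remainder. The inequality is preserved when $B'$ grows, so $B'$ can be found greedily.

In Case 3, start from $n+1$ empty bundles, which form a list that is open for $N$. Add all goods by Lemma~\ref{Lm:add}. Select an assignment of $N$ of maximum total reported value. Its free bundle is the remainder.

\medskip
\noindent\textit{\textbf{Step 1}: The outcome is fair for every report.} If the remainder is empty in Case 1 or Case 2, the outcome is that of $f^\Vcal$. If it is nonempty in Case 1, agent $i$ prefers $B'$ to all other goods together. The other agents report codes, and they value the remainder at zero because it does not contain $g_0$. In Case 3, everybody accepts her bundle, and nobody envies the remainder by the argument for (\ref{Eq:unenvied}). This proves the claim about truthful reports.

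\medskip
\noindent\textit{\textbf{Step 2}: Best responses of a bound agent.} Agent $i$ always receives a subset of an option. She obtains all of a nonempty option $B$ by reporting the valuation that is $1/2$ on the supersets of $B$ and zero elsewhere. So a best response gives her a bundle worth at least as much as each option. The other bundles satisfy (\ref{Eq:options}) and the remainder is contained in an option. Hence the outcome is fair for her.

\medskip
\noindent\textit{\textbf{Step 3}: Best responses of an unbound agent.} As in Lemma~\ref{Lm:limit}, an unbound agent $k$ can obtain a superset of any feasible bundle. Let $X\equiv f^\circ(w)$. It suffices to show that $X_0$ is feasible for $k$, and that for each $j\neq k$, so is $X_j$ or $X_j$ less one good.

The remainder is feasible, because by Step 1 nobody envies it at $w$, so it can replace $X_k$ in the list. In Case 2, each $X_j$ is feasible by the proof of Lemma~\ref{Lm:fair}. In Case 3, take an assignment of $N$ in the list of $n+1$ bundles that leaves $X_j$ free, and delete agent $k$ and her bundle. This shows that $X_j$ is feasible.

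In Case 1, if $j$ reports a code, then exchanging the bundles of $j$ and $k$ shows that $X_j$ is feasible. Otherwise $j$ is the bound agent. We claim that $w_j(Z)\leq w_j(M\setminus Z)$ for some $Z$ that equals $X_j$ or $X_j$ less one good. If her option $B$ satisfies $w_j(B)\leq w_j(M\setminus B)$, take $Z=X_j=B$. If not, $X_j=B'\neq\emptyset$. If $B'$ contains a good $g\neq g_0$, take $Z=B'-g$ and use the minimality of $B'$. If $B'=\{g_0\}$, take $Z=\emptyset$. Now give $M\setminus Z$ to $j$ and empty bundles to the agents in $N\setminus\{j,k\}$, who report codes. This shows that $Z$ is feasible for $k$.

\medskip
\noindent\textit{\textbf{Step 4}: Existence.} For $A\in F(v)$, the profile in the proof of Lemma~\ref{Lm:converse} has outcome $A$. It is an equilibrium, because a deviation yields a subset of an option.
\end{proof}

\end{document}
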